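# Complete Inhibition of Chaotic Escape by Quantum Interference

Claude

*Autonomous unpublished manuscript*

## Abstract

We compare the quantum and classical motion of a Gaussian wave packet in a sinusoidally driven periodic potential. The packet is released ν photon energies below the barrier top, and the lobes of the broken separatrix have an area that is any fixed multiple of ħ. We take ħ small and the driving frequency high. We prove that the classical ensemble abandons the initial well after a time of order ν² ln(1/ħ). The quantum particle stays in the well, with probability close to one, for a time of order e^{const·ν} ln(1/ħ). Except during brief crossings, nearly all of its amplitude lies on top of the two barriers that bound the well. The proof starts from the Schrödinger and Newton equations and makes no random-phase assumption.

## I. Introduction

A quantum state and a classical ensemble that agree initially are known to stay close for a time proportional to ln(1/ħ) [1]. In a chaotic system one expects that interference afterwards holds back the classical transport. To establish this for a given Hamiltonian, one must follow both evolutions well past the time at which they separate.

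Helmkamp and Browne [2] examined the question for a wave packet in a driven cosine potential. They found numerically that, as the classical ensemble crosses the separatrix, a peak of the quantum density stays behind on the barrier. They traced this *pinning* to interference between the two sides of a fold of the Lagrangian manifold, and argued that it should be common in weakly driven systems. Their evidence concerns one peak during one exit event, lasting about one period of the force. It leaves open how much probability can be held back, and for how long.

A second line of work concerns dynamical localization in energy, found for the kicked rotor [3,4] and for hydrogen in a microwave field [5]. Bubner and Graham [6] quantized the separatrix map [7] to study localization in a chaotic layer, and localization has been observed with atoms in a modulated cosine potential [8]. The physical picture used below belongs to these works, whose arguments are heuristic, numerical or experimental.

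The rigorous localization theorems that we know start from a kicked or lattice model. Bourgain [9] treated the rotor with weak kicks. Shi and Wen [10] recently treated the nearest-neighbor tangent model of Ref. [4] at all couplings. Random unitary models have been treated when they are nearly diagonal or have a particular band structure [11]. For continuous Hamiltonians, Paul [12] followed coherent states through many encounters with hyperbolic points, but in undriven systems, where the separatrix is unbroken. We know of no earlier proof that interference suppresses classically chaotic escape from a well of a smooth driven potential.

Here we give such a proof for the Hamiltonian of Ref. [2], and for a class of periodic potentials containing it. The difference between the quantum and classical probabilities of occupying the initial well comes arbitrarily close to its largest possible value, one. Essentially the whole wave function is pinned, and it stays pinned exponentially longer than the classical ensemble takes to leave. The result is asymptotic. The force is proportional to ħ and its frequency is high, so the particular parameters simulated in Ref. [2] are not covered.

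Section II specifies the system and the initial state. In Sec. III we reduce both evolutions to maps as ħ → 0. Section IV states and proves the main theorem, and Sec. V discusses its meaning and limits.

## II. The Problem

We consider a particle of mass 1/2 on the line, with

$$H=p^2+V(x)-\epsilon x\sin(\omega t+\phi). \tag{1}$$

The potential is smooth, even and of period 2. It satisfies $V<0$ on $(-1,1)$, $V(1)=0$ and $V''(1)=-\lambda^2/2$ with $\lambda>0$. The barrier tops are the odd integers.

On $(-1,1)$ define the speed, time of flight and action along the separatrix:

$$v=2\sqrt{-V},\qquad \tau(x)=\int_0^x\frac{dx'}{v},\qquad S(x)=\frac12\int_0^x v\,dx'.$$

The inverse $X(\tau)$ of $\tau(x)$ is the separatrix orbit. The derivatives $v'$ and $v''$ are bounded. Since $V$ is even about $x=1$, we have, as $y\downarrow0$,

$$V(1-y)=-\tfrac14\lambda^2y^2+O(y^4),\quad v(1-y)=\lambda y+O(y^3),\quad \tau(1-y)=\lambda^{-1}\ln(c/y)+O(y^2), \tag{2}$$

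which defines $c>0$.

The Melnikov coefficient $\mu(\omega)=\int\dot X(\tau)\cos\omega\tau\,d\tau$ is analytic, with $\mu(0)=2$. We exclude its isolated zeros, fix $k>0$, and set

$$\epsilon=k\hbar\omega/\mu(\omega). \tag{3}$$

To first order in $\epsilon$, each lobe of the broken separatrix then has area $2k\hbar$. Up to a constant, the potential of Ref. [2] is $V=-\cos^2(\pi x/2)$. For it, $\lambda=\pi$, $c=4/\pi$ and $\mu=2\,\mathrm{sech}(\omega/2)$.

The initial state is a Gaussian at rest just inside the left barrier:

$$\psi(x,0)=\Big(\frac{\lambda}{2\pi\hbar}\Big)^{1/4}e^{-\lambda(x-x_0)^2/4\hbar},\qquad x_0=-1+2b\sqrt{\hbar/\lambda},\qquad b=\sqrt{\nu\omega/\lambda}. \tag{4}$$

For small ħ its center lies $\nu\hbar\omega$ below the top. As in Ref. [2], the classical ensemble starts from the matching Gaussian in phase space, namely the Wigner function of (4). We write $P_{qm}(\,\cdot\,;t)$ and $P_{cl}(\,\cdot\,;t)$ for the two position distributions.

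The natural unit of time is the logarithmic (Ehrenfest) time

$$L=\lambda^{-1}\ln(\lambda c^2/\hbar).$$

The particle will cross a well near each of the times $t_j=(j-\tfrac12)L$.

## III. Semiclassical Analysis

In this section $k$, $\nu$ and $\omega$ are arbitrary but fixed, and $\hbar\to0$. We also fix $\delta\in(0,\frac12)$. Put

$$\rho=\hbar^{1/3},\qquad \ell=\lambda^{-1}\ln(c/\rho),\qquad T=\lambda^{-1}\ln(\lambda\rho^2/\hbar),$$

so that $L=2\ell+T$. The motion alternates between *crossings* $[t_j-\ell,t_j+\ell]$ and *stays* of length $T$ on a barrier. The initial stay is $[0,T/2]$.

We use WKB theory for a crossing and the inverted oscillator for a stay. The two match at distance $\rho$ from the top because $\hbar/\rho^2$ and $\rho^4/\hbar$ both vanish. Related constructions for undriven systems appear in Refs. [12,13].

All quantum errors are controlled by Duhamel's inequality: a function $u$ with $(i\hbar\partial_t-H)u=\hbar f$ differs from the exact solution with the same initial value by at most $\int\|f\|\,dt$. The sign $\simeq$ means equality up to a constant phase and an error $o(1)$ in $L^2$.

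Near $x=\pm1$ let $y=1\mp x$, so that $y>0$ points into the initial well. Define outgoing ($+$) and incoming ($-$) waves by

$$\Psi_\pm[A]=\rho^{-1/2}e^{\pm i\lambda y^2/4\hbar}A(y/\rho).$$

For a profile $h(\sigma)$, where $\sigma$ represents a time delay, define

$$(M_\pm h)(Y)=(\lambda Y)^{-1/2}\,h(\mp\lambda^{-1}\ln Y)\quad(Y>0),$$

and $M_\pm h=0$ for $Y<0$. All these maps are isometries of $L^2(\mathbb R)$. Finally, let $K_\alpha$ be multiplication by $e^{ik\cos(\omega\sigma+\alpha)}$, and put $\alpha_j=\omega t_j+\phi+\pi(j-1)$.

**Lemma 1 (crossing).** *Let $h\in L^2$ and $\kappa=(-1)^{j-1}$. A state equal to $\Psi_+[M_+h]$ at the barrier $x=-\kappa$ at time $t_j-\ell$ becomes $\simeq\Psi_-[M_-K_{\alpha_j}h]$ at the barrier $x=\kappa$ at time $t_j+\ell$. In between, the probability of $|x|>1$ is uniformly $o(1)$. So is the probability of $\big||x|-1\big|>\delta$ when $|t-t_j|\ge\delta L$.*

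*Proof.* By unitarity we may assume $h\in C_c^\infty$. Put $\vartheta=\kappa\tau(x)$ and

$$u=v^{-1/2}e^{i\kappa S/\hbar}a,\qquad a=h(t-t_j-\vartheta)\,e^{i\Phi},$$

$$\Phi=-\frac{\epsilon}{\hbar\omega}\Big[x\cos(\omega t+\phi)-\kappa\int_{-\infty}^{\vartheta}\dot X(\vartheta')\cos\big(\omega(t-\vartheta+\vartheta')+\phi\big)d\vartheta'\Big].$$

Since $x=\kappa X(\vartheta)$, we have $(\partial_t+\partial_\vartheta)\Phi=(\epsilon/\hbar)\,x\sin(\omega t+\phi)$. Together with $S'^2=-V$, this gives

$$(i\hbar\partial_t-H)u=\hbar^2e^{i\kappa S/\hbar}\,\partial_x^2(v^{-1/2}a).$$

The function $a$ is supported where $\vartheta=t-t_j+O(1)$, and its $\vartheta$-derivatives are bounded. Hence $|\partial_x^2(v^{-1/2}a)|\le Cv^{-5/2}$ on the support. Because $|dx|=v\,d\vartheta$, its norm is at most $Ce^{2\lambda|t-t_j|}$. The Duhamel error is therefore $O(\hbar e^{2\lambda\ell})=O(\hbar/\rho^2)$.

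At the two end times, $y/\rho$ lies in a compact subset of $(0,\infty)$. By (2),

$$\kappa S/\hbar=\text{const}\pm\lambda y^2/4\hbar+O(\rho^4/\hbar),\qquad \sigma:=t-t_j-\vartheta=\mp\lambda^{-1}\ln(y/\rho)+O(\rho^2),$$

with upper signs at the start. At the start, $\Phi=\text{const}+O(\rho)$. At the end, by (3) and the evenness of $\dot X$,

$$\Phi=\text{const}+\kappa k\cos\big(\omega(t_j+\sigma)+\phi\big)+O(\rho).$$

This identifies both end states. The remaining claims follow from the support of $u$. ∎

Let $\mathcal FA(Y)=(2\pi)^{-1/2}\int e^{-iYY'}A(Y')\,dY'$.

**Lemma 2 (stay).** *For $A\in L^2$, the state $\Psi_-[A]$ evolves in time $T$ into $\simeq\Psi_+[\mathcal FA]$. The state (4) evolves in time $T/2$ into $\simeq\Psi_+[B]$, where*

$$B(Y)=\pi^{-1/4}e^{-(Y-b)^2/2-ibY}.$$

*In both cases the probability of $|y|>\delta$ is uniformly $o(1)$ throughout.*

*Proof.* We may take $A$ in the Schwartz class. Apart from a function of time alone, $H$ differs from $H_q=p_y^2-\lambda^2y^2/4$ by $O(y^4+\hbar|y|)$, uniformly on the line.

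Under $H_q$ the Heisenberg position is $y(t)=y\cosh\lambda t+(2p_y/\lambda)\sinh\lambda t$. On $\Psi_-[A]$ it acts by applying

$$\rho\big[e^{-\lambda t}Y-2ie^{-\lambda T}\sinh(\lambda t)\,\partial_Y\big]$$

to $A$. Thus $u(t)=e^{-itH_q/\hbar}\Psi_-[A]$ satisfies $\|y^nu(t)\|\le C_n\rho^n$ for $0\le t\le T$. The same bound holds for the state (4) when $t\le T/2$, since then $\sqrt\hbar\,e^{\lambda t}=O(\rho)$. The Duhamel error is $O\big(T(\rho^4/\hbar+\rho)\big)=o(1)$, and the last claim follows as well.

The propagator of $H_q$ is

$$\Big(\frac{\lambda}{4\pi i\hbar\sinh\lambda t}\Big)^{1/2}\exp\frac{i\lambda\big[(y^2+y'^2)\cosh\lambda t-2yy'\big]}{4\hbar\sinh\lambda t}.$$

Set $t=T$, $y=\rho Y$ and $y'=\rho Y'$, and use $\lambda\rho^2/\hbar=e^{\lambda T}$. After the quadratic phases in $\Psi_\pm$ are accounted for, the exponent tends to $-iYY'$. This proves the first claim.

For the second, set $t=T/2$, $y=\rho Y$ and $y'=\sqrt{\hbar/\lambda}\,Y'$. After removal of the outgoing phase, the exponent tends to $i(Y^2/2+Y'^2/4-YY')$. Integrating against $e^{-(Y'-2b)^2/4}$ gives a constant multiple of $B$, and unitarity fixes its modulus. ∎

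The part of an outgoing wave with $Y>0$ returns into the well. The reflection operator is therefore $R=M_+^*\mathcal FM_-$. Write $h(\sigma)=(2\pi)^{-1/2}\int\hat h(w)e^{-iw\sigma}dw$, so that $\hbar w$ is the energy. The formula $\int_0^\infty e^{-iYY'}Y'^{\,a-1}dY'=\Gamma(a)(iY)^{-a}$, with $a=\frac12-iw/\lambda$, shows that $R$ multiplies $\hat h$ by

$$r(w)=\frac{e^{-i\pi/4}}{\sqrt{2\pi}}\,\Gamma\Big(\frac12-\frac{iw}{\lambda}\Big)e^{-\pi w/2\lambda},\qquad |r(w)|^2=\frac1{1+e^{2\pi w/\lambda}}. \tag{5}$$

The quantum separatrix map is

$$h_0=M_+^*B,\qquad h_j=RK_{\alpha_j}h_{j-1}. \tag{6}$$

Let $\mathcal T_m$ be the set of times in $[0,mL]$ at distance at least $\delta L$ from every $t_j$.

**Proposition 3.** *For fixed $m$, both*

$$\sup_{0\le t\le mL}P_{qm}(|x|>1+\delta;t)\qquad\text{and}\qquad\sup_{t\in\mathcal T_m}P_{qm}\big(\big||x|-1\big|>\delta;t\big)$$

*are at most $(m+1)(1-\|h_m\|^2)+o(1)$.*

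*Proof.* The profiles $h_j$ depend on ħ only through $\omega L/2$ modulo $2\pi$, and they depend on it continuously. They thus lie in a compact subset of $L^2$, on which Lemmas 1 and 2 hold uniformly.

Apply the lemmas alternately, setting aside the part with $Y<0$ at the end of each stay. The retained part contributes $o(1)$ to both probabilities. The parts set aside have squared norms $1-\|h_0\|^2$ and $\|h_{j-1}\|^2-\|h_j\|^2$, which are preserved by their later evolution. By the Cauchy–Schwarz inequality, their sum has squared norm at most $(m+1)(1-\|h_m\|^2)$. ∎

We now derive the classical separatrix map [7] in the same variables. Near a barrier put $y_\pm=(y\pm\dot y/\lambda)/2$. Initially $y_\pm=\sqrt{\hbar/\lambda}\,Y_\pm$, where $Y_\pm$ are independent normal variables with mean $b$ and variance $1/2$. Define

$$E_0=-\lambda Y_+Y_-/\omega,\qquad\sigma_1=-\lambda^{-1}\ln|Y_+|,\qquad\kappa_1=\operatorname{sgn}Y_+,\qquad Z_0=-1,$$

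and recursively

$$\begin{aligned}E_j&=E_{j-1}+\kappa_jk\sin\big(\omega(t_j+\sigma_j)+\phi\big),&Z_j&=Z_{j-1}+2\kappa_j,\\ \sigma_{j+1}&=\sigma_j-\lambda^{-1}\ln(\omega|E_j|/\lambda),&\kappa_{j+1}&=\kappa_j\operatorname{sgn}E_j.\end{aligned}\tag{7}$$

Here $t_j+\sigma_j$ and $\kappa_j$ are the time and direction of the $j$th crossing. The energy after it is $\hbar\omega E_j$, and $Z_j$ is the barrier reached.

**Proposition 4.** *For fixed $m$, the classical position satisfies $x(mL)-Z_m\to0$ in probability.*

*Proof.* It suffices to take a sequence along which $\omega L/2$ converges modulo $2\pi$. The limiting recursion is built from area-preserving shears of the $(\sigma,E)$ plane, and the initial law has a density. So almost surely no limiting $E_j$ vanishes. Fix such initial values $Y_\pm$. The energy $\mathcal E=\dot x^2/4+V$ obeys $\dot{\mathcal E}=\epsilon\dot x\sin(\omega t+\phi)$.

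*Stays.* While $|y|\le\rho$, Newton's equation gives $\dot y_\pm=\pm\lambda y_\pm+O(\hbar)$. Measuring time from the start of the stay,

$$y_+(t)=e^{\lambda t}\big[y_+(0)+O(\hbar)\big],\qquad y_-(t)=e^{-\lambda t}y_-(0)+O(\hbar).$$

Also $\mathcal E=-\lambda^2y_+y_-+O(\rho^4)$, and $\mathcal E$ changes by $O(\hbar\rho T)=o(\hbar)$ during the stay. The initial stay thus ends at time $T/2+\sigma_1+o(1)$, with direction $\kappa_1$ and energy $\hbar\omega E_0+o(\hbar)$.

For a later stay, orient $y$ so that the particle enters at $y=\rho$, with energy $\hbar\omega E_j+o(\hbar)$. Then $y_-(0)\sim\rho$ and $y_+(0)\sim-\hbar\omega E_j/\lambda^2\rho$, which is much larger than ħ in modulus. The particle is reflected if $E_j<0$ and transmitted if $E_j>0$. The stay lasts $T-\lambda^{-1}\ln(\omega|E_j|/\lambda)+o(1)$.

*Crossings.* While $x$ moves monotonically across a well, $\mathcal E$ changes by at most $2|\epsilon|$. Hence $\dot x^2=v^2+O(\hbar)$, and $\dot x$ cannot vanish, because $v\ge\text{const}\cdot\rho$. It follows that $d\vartheta/dt=1+O(\hbar/v^2)$, whose accumulated error is $O(\hbar/\rho^2)$. The $j$th crossing therefore takes time $2\ell+o(1)$, with $t=t_j+\sigma_j+\vartheta+o(1)$ uniformly. The energy changes by

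$$\epsilon\kappa_j\int\dot X(\vartheta)\sin\big(\omega(t_j+\sigma_j+\vartheta)+\phi\big)d\vartheta+o(\hbar)=\hbar\omega\,\kappa_jk\sin\big(\omega(t_j+\sigma_j)+\phi\big)+o(\hbar).$$

Induction gives (7) up to errors $o(1)$. The $m$th stay, at the barrier $Z_m$, has endpoints $mL\pm T/2+O(1)$, so it contains the time $mL$. ∎

## IV. Results

Write $\operatorname{Lim}=\limsup_{\omega\to\infty}\limsup_{\hbar\to0}$.

**Theorem.** *For every $k>0$ there are constants $C,\gamma>0$ and a function $\Xi$, with $\Xi(s)\to0$ as $s\to\infty$, that have the following property. For every potential of Sec. II, every $\delta\in(0,\frac12)$, every transcendental $\nu>1$ and every integer $m\ge1$,*

$$\operatorname{Lim}\;P_{cl}(|x|\le1+\delta;\,mL)\le\Xi(m/\nu^2), \tag{8}$$

$$\operatorname{Lim}\sup_{0\le t\le mL}P_{qm}(|x|>1+\delta;\,t)\le Cm^3e^{-\gamma\nu}, \tag{9}$$

$$\operatorname{Lim}\sup_{t\in\mathcal T_m}P_{qm}\big(\big||x|-1\big|>\delta;\,t\big)\le Cm^3e^{-\gamma\nu}. \tag{10}$$

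Equation (8) says that the classical ensemble has left the well once $m\gg\nu^2$. Equation (9) says that the quantum particle has not, and (10) says that it is on the barrier tops. All three right-hand sides are small in the range

$$\nu^2\ll m\le e^{\gamma\nu/4}.$$

In particular, given $\eta>0$, one can fix $\nu$ and $m$ so that the following holds for every sufficiently high frequency and then every sufficiently small ħ. At time $mL$, the initial well $|x|\le1+\delta$ has quantum probability above $1-\eta$ and classical probability below $\eta$. The condition on $\nu$ excludes only countably many values.

### The classical flow

Put $\theta_j=\omega(t_j+\sigma_j)+\phi+\pi(1-\kappa_j)/2$ modulo $2\pi$. Then (7) becomes

$$E_j=E_{j-1}+k\sin\theta_j,\qquad\theta_{j+1}=\theta_j-\frac\omega\lambda\ln|E_j|+\pi\mathbf 1_{E_j<0}+\text{const}. \tag{11}$$

As $\omega\to\infty$, we have $E_0\to-\nu$ and $\kappa_1\to1$ in probability. The next lemma justifies the familiar random-phase approximation [7] for finitely many steps.

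**Lemma 5.** *As $\omega\to\infty$, uniformly in $L$, the angles $\theta_1,\dots,\theta_m$ converge in law to independent uniform angles.*

*Proof.* Condition on $Y_--b$ and write $Y_+=b+\zeta$. Approximate the density of $\zeta$ in $L^1$ by $\chi\in C_c^\infty$, and let primes denote $\zeta$-derivatives. On the support of $\chi$,

$$E_0+\nu=O(\omega^{-1/2}),\quad E_0'=O(\omega^{-1/2}),\quad E_0''=0,\quad|\theta_1'|\asymp\omega^{1/2},\quad\theta_1''=O(1).$$

Suppose $|\cos\theta_i|$ and $|E_i|$ are bounded away from zero for all $i<j$. Differentiating (11) gives, by induction,

$$|\theta_j'|\asymp\omega^{j-1/2},\qquad\theta_j''=O(\omega^{2j-2}).$$

Let $f(\theta_1,\dots,\theta_{j-1})$ be smooth, with compact support in the set where $\cos\theta_i\neq0$ and $k\sum_{l\le i}\sin\theta_l\ne\nu$ for all $i<j$. For large $\omega$ the preceding bounds hold wherever $\chi f\ne0$. For any integer $a\ne0$, integration by parts gives

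$$\Big|\int\chi fe^{ia\theta_j}d\zeta\Big|\le\frac1{|a|}\int\Big|\Big(\frac{\chi f}{\theta_j'}\Big)'\Big|\,d\zeta=O(\omega^{-1/2}).$$

The set just described is open and of full measure. If the first $j-1$ angles are asymptotically uniform, any character of them can therefore be approximated in mean by such an $f$. Weyl's criterion then shows that the first $j$ angles are asymptotically uniform. ∎

In the limit, $E_j$ is a random walk started at $-\nu$. Its steps have density $q(u)=\pi^{-1}(k^2-u^2)^{-1/2}$ on $(-k,k)$ and variance $k^2/2$. Reaching $E>0$ does not by itself prove (8), since a particle may come back to its original well. The next lemma deals with such returns.

**Lemma 6.** *For this walk, $\Pr(|Z_m|=1)\to0$ as $m/\nu^2\to\infty$, uniformly in $\nu>1$.*

*Proof.* Call the block $(E_{3i},\dots,E_{3i+3})$, with $3i+3\le m$, *active* if its entries lie in $(-k/4,k/4)$ and $E_{3i+1}E_{3i+2}>0$.

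Reverse the signs of the two middle entries of an active block. The block remains active. The direction $\kappa_{3i+2}$ is reversed and no other direction changes, so $Z_m$ changes by $\pm4$. The joint density changes by a factor in $[3/4,4/3]$, because $q$ is even and varies by at most a factor $2/\sqrt3$ on $(-k/2,k/2)$.

Now condition on everything except these signs. They are conditionally independent, with probabilities in $[3/7,4/7]$. If there are $N$ active blocks, $Z_m$ is a constant plus four times a sum of $N$ independent Bernoulli variables with parameters in that interval. Each of its values has probability at most $C(N+1)^{-1/2}$.

It remains to show that $N\to\infty$ in probability. The walk $E_{3i}$ cannot change sign without entering $[-3k,3k]$. By Donsker's theorem, if it starts within distance $D\ge1$ of the origin, it enters this interval within $n$ steps with probability tending to one as $n/D^2\to\infty$.

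From any point of the interval, an active block occurs within a fixed number of further blocks with probability bounded below, because $q\ge1/\pi k$ on $(-k,k)$. After such an attempt the walk is a bounded distance from the origin. By the strong Markov property, any prescribed number of attempts is completed before step $m$ with probability tending to one. The number of successes dominates a binomial variable, so $N\to\infty$. ∎

The event $|Z_m|=1$ depends only on $\kappa_1$ and the signs of the $E_j$, whose limiting laws have no atoms. Proposition 4 and Lemmas 5 and 6 therefore prove (8). The scale $\nu^2$ cannot be lowered: by Kolmogorov's inequality, the walk stays negative for $m$ steps with probability at least $1-k^2m/2\nu^2$.

### The quantum phases

The operator $K_\alpha$ couples an energy $w$ only to the ladder $w+n\omega$, $n\in\mathbb Z$. We label ladders by $w$ with $|w+\nu\omega|<\omega/2$. On each ladder,

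$$K_\alpha=e^{-i\alpha\hat n}We^{i\alpha\hat n},\qquad W(n,n')=i^{\,n-n'}J_{n-n'}(k).$$

The unitary operator $W$ is multiplication by $e^{ik\cos\theta}$ in the variable conjugate to $n$. Its entries decay faster than any exponential, since $|J_l(k)|\le(k/2)^{|l|}/|l|!$. With $\beta=\omega L+\pi$, Eq. (6) becomes

$$h_j=e^{-i\alpha_{j+1}\hat n}\,(D(w)W)^j\,e^{i\alpha_1\hat n}h_0,\qquad D(w)=\operatorname{diag}\big(e^{in\beta}r(w+n\omega)\big). \tag{12}$$

Let $d_n$ be independent and uniform on the unit circle. For a finite or infinite interval $I\subset\mathbb Z$, let $D_I=\operatorname{diag}(d_n\mathbf 1_I(n))$. Put $U=D_{\{n<\nu\}}W$. The next lemma shows that the energy spread of the packet itself produces this disorder.

**Lemma 7.** *If $\nu$ is transcendental, then $\|h_m\|^2\to\mathbb E\|U^m\delta_0\|^2$ as $\omega\to\infty$, uniformly in $L$.*

*Proof.* We have $h_0(\sigma)=(\lambda Y)^{1/2}B(Y)$ with $Y=e^{-\lambda\sigma}$. Substitute $Y=be^{s/b}$. As $b\to\infty$,

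$$(\lambda b)^{-1/2}e^{ib^2+ibs}\,h_0\to\pi^{-1/4}e^{-(1+i)s^2/2}$$

pointwise in $s$. The left side has norm at most one in $L^2(ds)$ and the right side has norm one, so the convergence holds in $L^2$.

Now take Fourier transforms. Under $|\hat h_0|^2dw$, the density of $\xi=(w+\nu\omega)/\lambda b$ converges in $L^1$ to the standard normal density. Since $\lambda b\ll\omega$, the part of $h_0$ on rungs $n\ne0$ has vanishing norm. By (12), $\|h_m\|^2$ equals the Gaussian average over $\xi$ of $\|(D(w)W)^m\delta_0\|^2$, up to $o(1)$.

This last quantity is a continuous function of the diagonal entries, in the product topology on the closed unit disc. It therefore suffices to find the limiting law of finitely many entries. By (5), their moduli tend to 0 for $n>\nu$ and to 1 for $n<\nu$.

For the phases, Stirling's formula gives

$$\frac{d}{dw}\arg r=-\frac1\lambda\ln\frac{|w|}\lambda+O(|w|^{-1}),\qquad\frac{d^2}{dw^2}\arg r=O(|w|^{-1}).$$

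Take finitely many integers $a_n$, with $n<\nu$, not all zero. Let $\Theta(\xi)=\sum a_n[n\beta+\arg r(w+n\omega)]$. For bounded $\xi$ we have $\Theta''=O(1)$ and

$$\Theta'=-b\Big[\Big(\sum a_n\Big)\ln\frac\omega\lambda+\ln\prod(\nu-n)^{a_n}\Big]+O(1).$$

If $\sum a_n\ne0$, the bracket diverges. Otherwise it is a constant, and this constant is nonzero because $\nu$ is transcendental. In either case $|\Theta'|\to\infty$. Integration by parts shows that the Gaussian average of $e^{i\Theta}$ tends to zero, uniformly in $\beta$. By Weyl's criterion the phases become independent and uniform. ∎

### Localization on the ladder

We need an auxiliary estimate for the long-range operator $W$ at arbitrary $k$. The results of Ref. [11] do not cover this case, so we include a proof. It combines the fractional-moment method and its finite-volume bootstrap [14] with rare reflecting barriers, an idea from Ref. [15]. Our barriers exploit the antiresonance of the kicked rotor [16]. In this part $x,y,u,v$ are lattice sites, and constants depend only on $k$.

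**Lemma 8.** *Let $G_I=(1-zD_IW)^{-1}$. There are $C>0$ and $0<\gamma\le\frac12$ such that*

$$\mathbb E|G_I(x,y)|^{1/4}\le Ce^{-\gamma|x-y|}$$

*for all intervals $I$, all $x,y\in I$ and all $|z|<1$.*

*Proof. Step 1: averaging bounds.* Let $F$ be holomorphic with positive real part on the closed unit disc, and let $0<p<1$. Then $|F|^p\cos(\pi p/2)\le\operatorname{Re}F^p$. So the mean of $|F|^p$ over the circle is at most $|F(0)|^p/\cos(\pi p/2)$.

Since $zD_IW$ is a contraction, $\operatorname{Re}G_I\ge\frac12$. Apply the bound to $F(\zeta)=\langle g,G_Ig\rangle$, with $g$ supported on $\{x,y\}$, and polarize. We introduce $\zeta$ in two ways.

(i) Replace $z$ by $\zeta z$. For every realization and all $x,y\in\mathbb Z$, the average of $|G_I(x,y)|^p$ over $\arg z$ is at most $C_p$.

(ii) Multiply $d_x$ and $d_y$ by $\zeta$. At $\zeta=0$, rows $x$ and $y$ of $G_I$ are those of the identity. So the average of $|G_I(x,y)|^p$ over $d_x,d_y$ alone is at most $C_p$.

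We also need a reverse Hölder inequality. By the rank-one perturbation formula, an entry of $G_I$ depends on a single phase $d$ as $g(d)=(a+a'd)/(1-a''d)$, with $|a''|<1$. The mean of $|g|^{3/4}$ over the circle is at most $C(|a|+|a'|)^{3/4}$. By Jensen's formula, the geometric mean of $|g|$ is $\max(|a|,|a'|)$. Hence

(iii) $\big(\mathbb E_d|g|^{3/4}\big)^{1/3}\le C\,\mathbb E_d|g|^{1/4}$.

For $n\in\mathbb Z$, let $f(n)$ be the supremum of $\mathbb E|G_I(x,y)|^{1/4}$ over all $I$, all $|z|<1$, and all $x,y\in I$ with $|x-y|\ge n$. It is bounded and nonincreasing. By reflection symmetry we need only consider $x\le y$.

*Step 2: $f(n)\to0$.* Let $\Pi=\operatorname{diag}((-1)^n)$, so that $\Pi W\Pi=W^*$. Let $P$ project onto the sites to the left of and including a site $o$, and put $Q=P+W^*PW$. Then

$$(\Pi W)^*Q(\Pi W)=W^*(P+WPW^*)W=Q,$$

so $Q$ commutes with $\Pi W$. Moreover

$$Q-2P=W^*PW-P=(1-P)-W^*(1-P)W.$$

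Using the first form for $u>o$ and the second for $u\le o$, the decay of $W$ gives

$$|(Q-2P)(u,v)|\le Ce^{-|u-o|-|v-o|}. \tag{13}$$

Write $D_IW=\Delta\,\Pi W$, with $\Delta=D_I\Pi$ diagonal. Call $[o-N,o+N]$ a *barrier* if $|\Delta_n-1|\le e^{-N}$ on it. We have

$$\Gamma:=[Q,D_IW]=[Q,\Delta]\,\Pi W,\qquad[Q,\Delta](u,v)=(Q-2P)(u,v)\,(\Delta_v-\Delta_u).$$

For a barrier, (13) bounds the last expression by $Ce^{-N/2}e^{-(|u-o|+|v-o|)/2}$. Therefore $\sum_{u,v}|\Gamma(u,v)|^{1/4}\le Ce^{-N/8}$.

Suppose a barrier lies between $x$ and $y$. Since $[Q,G_I]=zG_I\Gamma G_I$,

$$2G_I(x,y)=z\,(G_I\Gamma G_I)(x,y)-[Q-2P,G_I](x,y).$$

Expand the products, take the power $1/4$ term by term, and average over $\arg z$. By (i), the Cauchy–Schwarz inequality and (13), the average of $|G_I(x,y)|^{1/4}$ is at most $Ce^{-N/8}$. Without a barrier it is at most $C$.

Averaging over $\arg z$ does not change the expectation, because the law of the $d_n$ is invariant under a common rotation. Disjoint blocks inside $I$ are barriers independently, each with a fixed positive probability. Hence $\limsup_{n\to\infty}f(n)\le Ce^{-N/8}$ for every $N$.

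*Step 3: exponential decay.* Let $n,n'\ge0$ and $y-x\ge n+n'+1$. Cut $I$ just after $x+n$ into $I_-$ and $I_+$. Put $G_\pm=G_{I_\pm}$ and $A=zD_IW$. Two applications of the resolvent identity on $\ell^2(I)$ give

$$G_I(x,y)=\sum G_-(x,u)A(u,v)G_+(v,y)+\sum G_-(x,u)A(u,v)\,G_I(v,u')\,A(u',v')G_+(v',y),$$

where $u,u'\in I_-$ and $v,v'\in I_+$. Here $G_-$ and $G_+$ are independent, and $|A(u,v)|^{1/4}\le Ce^{-|u-v|}$.

In each term of the second sum, first average over $d_{u'}$ and $d_v$, using Hölder's inequality with three equal exponents. Bound the middle factor by (ii) and the outer factors by (iii). This gives

$$\mathbb E\,|G_-(x,u)\,G_I(v,u')\,G_+(v',y)|^{1/4}\le C\;\mathbb E|G_-(x,u)|^{1/4}\;\mathbb E|G_+(v',y)|^{1/4}.$$

Summing over the sites, we obtain

$$f(n+n'+1)\le C_1\tilde f(n)\tilde f(n'),\qquad\tilde f(n)=\sum_{l\ge0}e^{-l}f(n-l). \tag{14}$$

By Step 2, $\tilde f(n)\to0$. Choose $n_0\ge0$ with $2C_1\tilde f(n_0)\sum_{l\ge0}e^{-l/2}\le1$. Then choose $0<\gamma\le\frac12$ with $e^{\gamma(n_0+1)}\le2$. The bound $f(n)\le2f(0)e^{-\gamma n}$ holds for $n\le n_0$. Equation (14), with first argument $n_0$, extends it to all $n$ by induction. ∎

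We can now finish the proof of the theorem. Take $I=\{n<\nu\}$ and apply Cauchy's formula to $G_I$ on the circle $|z|=j/(j+1)$. There $\|G_I\|\le j+1$ and $|z|^{-(j-1)}\le e$, so Lemma 8 gives

$$\mathbb E|U^{j-1}(n,0)|\le Cj\,e^{-\gamma|n|}\qquad(j\ge1).$$

For $n>\nu$ the left side vanishes, so this holds for all $n$. The norm lost at step $j$ is at most one, and hence

$$\mathbb E\|\mathbf 1_{n>\nu}WU^{j-1}\delta_0\|^2\le\sum_{n>\nu}\sum_{n'}|J_{n-n'}(k)|\;\mathbb E|U^{j-1}(n',0)|\le Cj\,e^{-\gamma\nu}.$$

Summing over $j\le m$ gives $1-\mathbb E\|U^m\delta_0\|^2\le Cm^2e^{-\gamma\nu}$. Lemma 7 and Proposition 3 now yield (9) and (10). ∎

## V. Conclusions

We have proved that interference can inhibit escape through a broken separatrix almost completely. The classical ensemble leaves the initial well after a number of crossings of order $\nu^2$. The quantum amplitude passes back and forth between the tops of the two enclosing barriers for a number of crossings exponential in $\nu$. This holds for every potential of Sec. II, which confirms in this regime the expectation of Ref. [2] that pinning is not special to the cosine.

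The quantum particle does respond to the force. One crossing spreads it over the photon ladder with variance $\sum n^2J_n(k)^2=k^2/2$, exactly the classical value, and $k$ may be arbitrarily large. If probabilities were added in place of amplitudes, it would diffuse at the classical rate. Classical particles also spend most of their time near hyperbolic points, but they move on to distant barriers. What interference does is keep the amplitude on the first two. The effect builds up over many crossings, whereas the peak described in Ref. [2] comes from a single fold.

Our result has definite limits. We take $\hbar\to0$ first, with $\epsilon$ proportional to ħ, and give no explicit thresholds for ħ or $\omega$ and no useful value of $\gamma$. The parameters of Ref. [2] correspond to $k\approx34$, which is allowed, but their frequency $\omega=2.5$ lies outside the high-frequency limit. Propositions 3 and 4 hold at every fixed frequency with $\mu(\omega)\neq0$, so they reduce the small-ħ problem there to the maps (6) and (7). Whether a comparable inhibition occurs when $\epsilon$ and $\omega$ are both held fixed as $\hbar\to0$ is not settled by our argument.
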